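\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\te}{\widetilde e}
\newcommand{\tS}{\widetilde S}
\newcommand{\mct}{\mathscr T}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\WF}{WF}

\begin{document}
\title[Self-interaction of an elastic wave]{Self-interaction of an elastic wave
and the recovery of the nonlinear parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of de Hoop, Uhlmann and Wang that the
displacement-to-traction map of the five constant model determines the
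parameters $\la,\mu,A,B$. We use one high frequency shear wave, computed to
leading order. Its interaction with itself is a force carried by a single ray,
and unique continuation shows that such a force cannot be hidden from the
boundary. With a compressional wave, the same argument gives the fifth
parameter $C$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The five constant model}
We begin with the equations of nonlinear elastodynamics, in the form studied by
de Hoop, Uhlmann and Wang \cite{DUW}. The body fills a bounded domain
$\Omega\subset\R^3$ whose boundary is smooth and connected. A displacement $u$
has gradient $(\nabla u)_{mn}=\p u_m/\p x_n$, and its strain and linearized
strain are
\[
e=\te+\tfrac12\nabla u^T\nabla u,\qquad
\te=\te(u)=\tfrac12(\nabla u+\nabla u^T).
\]
The stored energy is
\[
\mathscr E=\tfrac12\la(\tr e)^2+\mu\tr(e^2)+\tfrac13A\tr(e^3)
+B\tr(e^2)\tr e+\tfrac13C(\tr e)^3,
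\]
where $\la,\mu,A,B,C$ are smooth real functions on $\Ob$ and
\begin{equation}\label{eqpos}
\mu>0,\qquad \la+\mu>0 .
\end{equation}
The internal force is the divergence of
\[
S(u)=\frac{\p\mathscr E}{\p(\nabla u)}
=(\id+\nabla u)\big(\la(\tr e)\id+2\mu e+q(e)\big),
\]
in which the nonlinear parameters appear only through the quadratic map
\begin{equation}\label{eqq}
q(e)=Ae^2+B\big(2(\tr e)e+\tr(e^2)\id\big)+C(\tr e)^2\id .
\end{equation}
We split $S(u)=\tS(u)+N(\nabla u)$, where $\tS(u)=\la(\tr\te)\id+2\mu\te$. Then
$N$ is a polynomial in $\nabla u$ without constant or linear terms. Its
quadratic part is $q(\te)$ plus an expression whose coefficients involve only
$\la$ and $\mu$.

\subsection{The interaction of a wave with itself}
The motion caused by a boundary displacement $f$, vanishing near $t=0$, is
governed by
\begin{equation}\label{eqnon}
\begin{gathered}
\p_t^2u-\nabla\cdot S(u)=0\ \text{ in }(0,T)\times\Omega,\\
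u=f\ \text{ on }(0,T)\times\p\Omega,\qquad u=\p_tu=0\ \text{ at }t=0.
\end{gathered}
\end{equation}
The linearized operator is
\[
P=\p_t^2-L,\qquad Lu=\nabla\cdot\tS(u).
\]
A solution of $Pu=0$ that is smooth on $[0,T]\times\Ob$ will be called a
\emph{forward wave} if it vanishes near $t=0$, and a \emph{backward wave} if it
vanishes near $t=T$.

To second order in its amplitude, a forward wave $u$ feels $A,B,C$ through the
force $\nabla\cdot q(\te(u))$. When $u$ oscillates rapidly, this force has a
part that does not oscillate. That is the only part we use. We concentrate it
on one ray and prove that it must vanish if it sends nothing out of $\Omega$.
This yields linear equations for the parameters at each point of the ray.

\subsection{The inverse problem}
Compressional and shear waves have speeds $c_P=\sqrt{\la+2\mu}>c_S=\sqrt\mu$ and
follow the geodesics of $g_{P/S}=c_{P/S}^{-2}dx^2$. Let $D=\diam_S(\Omega)$.
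With $\nu$ the outer unit normal, the displacement-to-traction map is defined
for small $f$ by
\[
\La(f)=S(u)\nu|_{(0,T)\times\p\Omega},
\]
where $u$ solves \eqref{eqnon}. Its analogue for $P$ and $\tS$ is denoted by
$\La_{lin}$.

\begin{theorem}\label{main}
Consider media for which $\p\Omega$ is strictly convex in $g_P$ and $g_S$,
neither metric has conjugate points in $\Ob$, and $T>2\diam_S(\Omega)$. Two such
media with the same map $\La$ have the same $\la,\mu,A,B$ and $C$ on $\Ob$.
\end{theorem}

As in \cite{UZ1}, the diameter is the supremum of the lengths of the geodesics
in $\Ob$; the argument of \cite{DUW} likewise follows geodesics until they reach
$\p\Omega$. The geometric hypotheses then say that $g_P$ and $g_S$ are simple,
see \cite[Section 3.8]{PSU}. In particular their geodesics minimize length, $D$
is also the largest $g_S$-distance between two points, and all geodesics of
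either metric in $\Ob$ have length at most $D$.

For $\la,\mu,A,B$, this is the main theorem of \cite{DUW}. It is proved there by
colliding two distorted plane waves, in the manner of \cite{KLU}, and computing
the symbols of the new singularities. Uhlmann and Zhai \cite{UZ1} gave a second
proof, which is the closest to ours. They insert three resonant Gaussian beams
into an integral identity and apply stationary phase, and they also obtain $C$
from a weighted ray transform. Their method extends to unknown density and to
more general geometries \cite{UZ2,UZ3}, which we do not consider.

Thus the statement is known, and our contribution is the proof. We keep the
integral identity of \cite{UZ1}, but insert a single oscillating wave, with a
real phase and an error that merely tends to zero in the energy norm. We need no
resonance conditions, symbol calculus, Gaussian beams, stationary phase or
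inversion of ray transforms. In their place we use two classical qualitative
facts: interior propagation of singularities and elliptic unique continuation.

The parameters $\la,\mu$ come from the linear problem, for which
\cite{DUW,UZ1} quote Rachele \cite{Ra} and Hansen and Uhlmann \cite{HU}. Those
two papers are written under stronger positivity conditions than \eqref{eqpos},
so we add a proof in the appendix. A reader who accepts the linear result and
small data well-posedness, as \cite{UZ1} does, can skip the appendix and the
proof of Lemma \ref{lmexp}.

Several ingredients are borrowed. Concentrating a product of oppositely
oscillating waves on a ray goes back to Rakesh and Symes \cite{RS}. Testing it
against a slowly varying field corresponds to the acoustoelastic effect, by
which Hughes and Kelly \cite{HK} measured constant third order moduli. For
oscillations on a background solution in semilinear inverse problems, see
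\cite{SS,Na}. Lemma \ref{lmconf} is the compactness and uniqueness argument of
control theory \cite{BLR}, and the duality in Proposition \ref{propline} is the
one behind Runge approximation \cite{Lax}.

\section{The expansion for small boundary data}\label{sec-exp}
By \eqref{eqpos}, the symmetric operator $L$ is strongly elliptic and satisfies
G\aa rding's inequality. We use the resulting linear theory freely, see
\cite[Section 3]{DH}. Smooth sources and Dirichlet data vanishing near $t=0$
give smooth solutions, and
\begin{equation}\label{eqenergy}
\sup_{0\le t\le T}\big(\|z(t)\|_{H^1(\Omega)}+\|\p_tz(t)\|_{L^2(\Omega)}\big)
\lesssim\|Pz\|_{L^2((0,T)\times\Omega)}
\end{equation}
if $z$ has zero initial and boundary values. We evaluate $\La$ only on small
multiples of smooth data.

\begin{lemma}\label{lmexp}
Let $u$ be a real forward wave with boundary value $f$. For small $\eps>0$,
problem \eqref{eqnon} with boundary value $\eps f$ has a unique solution
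$u_\eps\in\bigcap_{k=0}^4C^k([0,T];H^{4-k}(\Omega))$, and
$u_\eps=\eps u+O(\eps^2)$ in this space.
\end{lemma}

\begin{proof}
The difference $z=u_\eps-\eps u$ has to solve $Pz=\nabla\cdot N(G)$, where
$G=\nabla z+\eps\nabla u$, with zero initial and boundary values. Put
$|z|_m=\sum_{k\le m}\|\p_t^kz(t)\|_{H^{m-k}}$. For small $G$ this system is
symmetric and strongly elliptic. The local existence theorem of Dafermos and
Hrusa \cite[Section 5]{DH} therefore gives a unique solution in the stated
class, which continues as long as $|z|_4$ stays small. By continuity in $t$, it
suffices to show that $|z|_4\le\eps$ on $[0,T']\subset[0,T]$ implies
$|z|_4\lesssim\eps^2$ there, uniformly in $T'$.

Multiplication by an $H^2(\Omega)$ function is bounded on $L^2$, $H^1$ and $H^2$.
So $|G|_3\lesssim\eps$ gives $|N(G)|_3\lesssim\eps^2$. Moreover, $Z=\p_t^3z$
satisfies
\begin{gather*}
PZ-\nabla\cdot(N'(G)\nabla Z)=\nabla\cdot R,\\
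R=\eps N'(G)\nabla\p_t^3u+3N''(G)(G_t,G_{tt})+N'''(G)(G_t,G_t,G_t),
\end{gather*}
with $\|R\|_{H^1}\lesssim\eps^2$. The coefficient $N'(G)$ is symmetric, being a
Hessian, and both it and its time derivative are $O(\eps)$ in $L^\infty$. Hence
\eqref{eqenergy} holds for the perturbed operator, and
$\|\p_t^3z\|_{H^1}+\|\p_t^4z\|_{L^2}\lesssim\eps^2$. Integration in $t$ bounds
the lower time derivatives in $L^2$. The elliptic estimate for the Dirichlet
problem $L\p_t^kz=\p_t^{k+2}z-\p_t^k\nabla\cdot N(G)$, used for $k=2,1,0$ in turn,
now gives $|z|_4\lesssim\eps^2$.
\end{proof}

The next identity is a form of the one in \cite[Section 2]{UZ1}. For matrices we
write $X:Y=\sum X_{mn}Y_{mn}$.

\begin{prop}\label{propid}
Two media with the same $\La$ have the same $\La_{lin}$. Suppose that they also
have the same $\la,\mu$, and let $q$ be the map \eqref{eqq} formed with the
differences of their parameters $A,B,C$. Then
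\begin{equation}\label{eqid}
\int_0^T\!\!\int_\Omega q(\te(u)):\nabla w\,dx\,dt=0
\end{equation}
for every real forward wave $u$ and every backward wave $w$.
\end{prop}

\begin{proof}
By Lemma \ref{lmexp}, $\eps^{-1}\La(\eps f)\to\La_{lin}f$ as $\eps\to0$. Next,
multiply the equation for $u_\eps$ by $w$ and integrate by parts:
\[
\int_0^T\!\!\int_\Omega N(\nabla u_\eps):\nabla w
=\int_0^T\!\!\int_{\p\Omega}\big(\La(\eps f)\cdot w-\eps f\cdot\tS(w)\nu\big).
\]
The right side is the same for both media. Subtract the two identities, divide
by $\eps^2$, and let $\eps\to0$.
\end{proof}

\section{Analysis of the linearized system}\label{sec-lin}
We extend $\la,\mu$ smoothly to $\R^3$, so that they satisfy \eqref{eqpos} and
are constant outside a compact set. The principal symbol of $-L$ is
\[
\ell(x,\xi)=\mu|\xi|^2\id+(\la+\mu)\,\xi\otimes\xi .
\]
It has the eigenvalue $c_P^2|\xi|^2$ on $\R\xi$ and the different eigenvalue
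$c_S^2|\xi|^2$ on $\xi^\perp$.

We first recall the leading term of geometric optics, cf.\ \cite{KK}. Fix one of
the two modes, with speed $c$ and metric $g$. The metric remains simple on a
slightly larger domain \cite[Section 3.8]{PSU}. Take a point $y\notin\Ob$ close
to $\p\Omega$, and let $(r,\theta)$ be geodesic polar coordinates about $y$. They
are smooth near $\Ob$, and $0<r<T/2$ on $\Ob$ because $D<T/2$. Set
\[
\xi=\nabla r,\qquad\text{so that}\qquad c^2|\xi|^2=1,\quad\p_r=c^2\xi\cdot\nabla .
\]
Let $\Pi$ be the orthogonal projection onto the kernel of $\ell(x,\xi)-\id$. This
kernel is $\R\xi$ for the P mode and $\xi^\perp$ for the S mode. Finally, fix a
geodesic $\theta=\theta_0$ that meets $\Omega$, and write
$a\odot\xi=\frac12(a\otimes\xi+\xi\otimes a)$.

\begin{lemma}\label{lmgo}
Near this geodesic there is a smooth, real, nowhere vanishing vector field
$a(x)$, with $\Pi a=a$, that has the following property. For every smooth real
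$\chi(s,\theta)$ supported close enough to $(0,\theta_0)$, there are complex
forward waves $u_\tau$ such that, as $\tau\to\infty$,
\[
\te(u_\tau)=ie^{i\tau(r-t)}\chi(t-r,\theta)\,a\odot\xi+O(\tau^{-1})
\quad\text{in }L^2((0,T)\times\Omega).
\]
\end{lemma}

\begin{proof}
For any vector field $b(t,x)$,
\begin{equation}\label{eqwkb}
e^{-i\tau(r-t)}P(e^{i\tau(r-t)}b)=\tau^2(\ell-\id)b-i\tau\mct b+Pb,
\end{equation}
where $\mct$ is $2\p_t+\sum_j(\p_{\xi_j}\ell)\p_{x_j}$ plus a real matrix function
of $x$. The formula for $\ell$ gives $\Pi(\p_{\xi_j}\ell)\Pi=2c^2\xi_j\Pi$. Hence,
on fields with $\Pi b=b$ written in a frame of the range of $\Pi$,
\begin{equation}\label{eqtrans}
\Pi\mct=2(\p_t+\p_r)+K(x)
\end{equation}
with $K$ a smooth real matrix. So for $a$ independent of $t$, the equation
$\Pi\mct a=0$ is a homogeneous linear ODE in $r$. Solve it for $\theta$ near
$\theta_0$, with nonzero real initial values on a small sphere about $y$. The
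solution $a$ vanishes nowhere.

The field $a_0=\chi(t-r,\theta)a$ also satisfies $\Pi\mct a_0=0$. Since $\ell-\id$
is invertible on the kernel of $\Pi$, there is a unique $a_1$ with $\Pi a_1=0$
and $(\ell-\id)a_1=i\mct a_0$. On $[0,T]\times\Ob$, the function
\[
U_\tau=e^{i\tau(r-t)}(\tau^{-1}a_0+\tau^{-2}a_1)
\]
vanishes near $t=0$, and $PU_\tau=O(\tau^{-1})$ by \eqref{eqwkb}. Let $u_\tau$ be
the forward wave with the same boundary value as $U_\tau$, and apply
\eqref{eqenergy} to $u_\tau-U_\tau$.
\end{proof}

We now state the two qualitative facts. By a \emph{ray} we mean a curve
$t\mapsto(t,\gamma(t))$, where $\gamma$ is a unit speed geodesic of $g_P$ or
$g_S$. The rays are the projections of the null bicharacteristics of $P$.

\begin{itemize}
\item[(PS)] \emph{Let $v$ be a distribution. A segment of a null
bicharacteristic that does not meet $\WF(Pv)$ is either contained in $\WF(v)$ or
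disjoint from it.}
\item[(UC)] \emph{Let $LV=\kappa V$ in a connected open subset of $\R^3$, where
$\kappa\in\mathbb C$. If $V$ vanishes on a nonempty open subset, then $V=0$.}
\end{itemize}

The first is \cite[Theorem 4.2]{Den}. It applies because the eigenvalues of
$\ell$ are positive and of constant multiplicity, so that $P$ is of real
principal type. For the second, see \cite{AITY}. We recall why \eqref{eqpos}
suffices. With $h=\nabla\cdot V$, we have
\[
LV\equiv\mu\Delta V,\qquad
\nabla\cdot LV\equiv(\la+2\mu)\Delta h+2\nabla\mu\cdot\Delta V
\]
modulo terms of order at most one in $W=(V,h)$. Thus
$|\Delta W|\lesssim|W|+|\nabla W|$, and Aronszajn's unique continuation theorem
\cite{Ar} applies.

Together they show that no wave stays inside $\Ob$ for a time longer than $D$.

\begin{lemma}\label{lmconf}
Let $I$ be a bounded open interval of length greater than $D$. If a distribution
$v$ solves $Pv=0$ in $I\times\R^3$ and is supported in $I\times\Ob$, then $v=0$.
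\end{lemma}

\begin{proof}
Let $\mathscr N$ be the complex vector space of all such $v$. Every ray is
outside $\Ob$ at some time in $I$. By (PS), and by ellipticity off the
characteristic set, each $v\in\mathscr N$ is smooth. It is smooth up to the ends
of $I$, since it solves a Cauchy problem with data in $C_c^\infty(\R^3)$. So
$\mathscr N$ is a closed subspace of $L^2(I\times\R^3)$ contained in $H^1$. By the
closed graph theorem and Rellich's theorem, its unit ball is compact and its
dimension is finite.

Now $\p_t$ maps $\mathscr N$ to itself. If $\mathscr N\ne0$, there is an
eigenvector $e^{\kappa t}V(x)$. Then $V\neq0$ has compact support and
$LV=\kappa^2V$, which contradicts (UC).
\end{proof}

\section{The nonlinear self-interaction}\label{sec-non}

\subsection{Concentration on a ray}
We keep the notation of Lemma \ref{lmgo} and write $dx=J\,dr\,d\theta$, with
$J>0$. Let $\gamma:[t_-,t_+]\to\Ob$ be the part of the geodesic $\theta=\theta_0$
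in $\Ob$, parametrized by $r$. It is an embedded arc with $\dot\gamma=c^2\xi$, and
\begin{equation}\label{eqtime}
0<t_-<t_+<T/2<T-D .
\end{equation}

\begin{prop}\label{propray}
Suppose that \eqref{eqid} holds, and let $M(t)$ be the value of the matrix
$Jq(a\odot\xi)$ at $\gamma(t)$. Then
\begin{equation}\label{eqray}
\int_{t_-}^{t_+}M(t):\nabla w(t,\gamma(t))\,dt=0
\quad\text{for every backward wave }w.
\end{equation}
\end{prop}

\begin{proof}
Apply \eqref{eqid} to $\operatorname{Re}u_\tau$ and to $\operatorname{Im}u_\tau$,
and add. Since $q$ is quadratic and $\sin^2+\cos^2=1$, the oscillations cancel.
Letting $\tau\to\infty$ and substituting $s=t-r$, we obtain
\[
\iint\chi(s,\theta)^2
\Big(\int Jq(a\odot\xi):\nabla w\big(r+s,x(r,\theta)\big)\,dr\Big)\,ds\,d\theta=0 .
\]
The inner integral is over those $r$ for which $x(r,\theta)\in\Ob$. It is
continuous in $(s,\theta)$ near $(0,\theta_0)$, because strict convexity makes
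$\gamma$ transversal to $\p\Omega$. As $\chi$ is arbitrary, it vanishes at
$(0,\theta_0)$.
\end{proof}

\subsection{Vanishing of the line source}
The following is the main step. It turns the integrals \eqref{eqray} over one
curve into pointwise information.

\begin{prop}\label{propline}
Let $\gamma:[t_-,t_+]\to\Ob$ be a smooth embedded arc and $M$ a continuous matrix
function satisfying \eqref{eqtime} and \eqref{eqray}. Then $M(t)n=0$ for every
$t\in(t_-,t_+)$ and every vector $n\perp\dot\gamma(t)$.
\end{prop}

\begin{proof}
The left side of \eqref{eqray}, taken for arbitrary smooth $w$, defines a
compactly supported distribution $F$ on $\R\times\R^3$. Let $v$ be the solution
of $Pv=F$ in $\R\times\R^3$ that vanishes for $t<t_-$. Explicitly,
$\langle v,\varphi\rangle=\langle F,w_\varphi\rangle$ for a test function
$\varphi$, where $w_\varphi$ is the smooth solution of $Pw_\varphi=\varphi$ that
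vanishes for large $t$.

\emph{Step 1: $v$ has compact support in $\{t<T\}$.} If $\varphi$ is supported in
$(-\infty,T)\times(\R^3\setminus\Ob)$, then $w_\varphi$ restricts to a backward
wave, so $\langle v,\varphi\rangle=0$ by \eqref{eqray}. Thus $v$ vanishes outside
$\Ob$ for $t<T$. On the interval $(t_+,T)$, which is longer than $D$, we also
have $Pv=0$. By Lemma \ref{lmconf}, $v=0$ there. Hence the restriction of $v$ to
$\{t<T\}$ is supported in $[t_-,t_+]\times\Ob$.

\emph{Step 2: its time integral is zero.} By Step 1, $V=\int_{-\infty}^Tv\,dt$ is
a well defined distribution supported in $\Ob$, and $\p_t^2v$ integrates to zero.
Therefore
\begin{equation}\label{eqstatic}
\langle-LV,\psi\rangle=\int_{t_-}^{t_+}M(t):\nabla\psi(\gamma(t))\,dt,
\qquad\psi\in C_c^\infty(\R^3;\R^3).
\end{equation}
In particular $LV=0$ on the complement of the arc, which is connected. By (UC),
$V$ is supported on the arc. On the other hand, the right side of
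\eqref{eqstatic} is bounded by a multiple of
$\|\nabla\psi\|_{L^\infty}\lesssim\|\psi\|_{W^{2,4}}$. So $LV\in W^{-2,4/3}$, and
interior elliptic regularity gives $V\in L^{4/3}$. A function supported on a set
of measure zero vanishes, so $V=0$.

\emph{Step 3: conclusion.} Let $n(t)\perp\dot\gamma(t)$ be a smooth field with
compact support in $(t_-,t_+)$. Choose $h\in C_c^\infty(\R^3)$ with
$h(\gamma(t)+z)=n(t)\cdot z$ for small $z\perp\dot\gamma(t)$, so that
$\nabla h(\gamma(t))=n(t)$. In \eqref{eqstatic}, take $\psi$ to be $h$ times a
constant vector. Since $V=0$, we get $\int M(t)n(t)\,dt=0$. The field $n$ is
arbitrary, and the claim follows.
\end{proof}

\section{The inverse problem}\label{sec-inv}
The linear result that we need is the following. For $3\la+2\mu>0$ it is due to
Rachele \cite[Theorem 1]{Ra}, and the appendix proves it under \eqref{eqpos}.

\begin{prop}\label{proplin}
Two media that satisfy the hypotheses of Theorem \ref{main} on the metrics and
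on $T$, and have the same $\La_{lin}$, have the same $\la$ and $\mu$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{propid} and \ref{proplin}, the two media have the same
$\la,\mu$, and \eqref{eqid} holds. Let $A,B,C$ now denote the differences of the
nonlinear parameters. Given $x_0\in\Omega$ and a mode, we apply Propositions
\ref{propray} and \ref{propline} to the geodesic from $y$ through $x_0$. They
show that at $x_0$
\begin{equation}\label{eqalg}
q(a\odot\xi)\,n=0\quad\text{for all }n\perp\xi .
\end{equation}
By homogeneity we may take $|a|=|\xi|=1$ here.

For the S mode, $a\perp\xi$. Then $\tr(a\odot\xi)=0$ and
$(a\odot\xi)^2=\frac14(a\otimes a+\xi\otimes\xi)$, so
\[
q(a\odot\xi)=\frac A4\,(a\otimes a+\xi\otimes\xi)+\frac B2\id .
\]
The choice $n=a\times\xi$ in \eqref{eqalg} gives $B(x_0)=0$, and then $n=a$ gives
$A(x_0)=0$. For the P mode, $a=\pm\xi$, and now $q(a\odot\xi)=C\id$. Hence
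$C(x_0)=0$. By continuity, $A=B=C=0$ on $\Ob$.
\end{proof}

\appendix
\section{The linear inverse problem}
We prove Proposition \ref{proplin}. As in \cite{Ra,HU}, we read the travel times
from singularities; see \cite{ISY} for a recent account. Blagoveshchenskii's
identity, familiar from the boundary control method \cite{KKL}, lets us do so
without first determining the coefficients at the boundary.

\begin{proof}[Proof of Proposition \ref{proplin}]
We mark the second medium by a prime and extend the two media to $\R^3$
independently. Let $d_{P/S}$ and $d'_{P/S}$ be the distance functions on $\Ob$.
By Mukhometov's theorem, two conformal simple metrics with the same distances
between boundary points are equal, see \cite[Theorem C]{Cr}. Fix distinct points
$x_\pm\in\p\Omega$. For this pair $d_P<d_S$ and $d'_P<d'_S$, so it suffices to show
that each of $d_P,d_S$ equals one of $d'_P,d'_S$.

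Suppose that this fails for one mode of the first medium. Let $\gamma$ be its
geodesic from $x_-$ to $x_+$, and take the point $y$ of Section \ref{sec-lin} on
the backward continuation of $\gamma$. Then $x_\pm=\gamma(t_\pm)$ with
$0<t_-<t_+<T/2$. By continuity of $d'_{P/S}$, the points $(t_\pm,x_\pm)$ have
small closed neighborhoods $W_\pm$ in $\R\times\p\Omega$ such that no ray of the
second medium runs through $\Ob$ from $W_-$ to $W_+$. Fix an open time interval
$I$ that comes after $W_-$ and before $W_+$.

\emph{Step 1: a singular wave in the first medium.} Take $\chi(0,\theta_0)=1$ in
the proof of Lemma \ref{lmgo}, and continue the construction to all orders:
\[
(\ell-\id)a_{k+1}=i\mct a_k-Pa_{k-1},\qquad k\ge0,\quad a_{-1}=0 .
\]
For $k\ge1$, the $\Pi$ component of this equation is an ODE for $\Pi a_k$ by
\eqref{eqtrans}, which we solve with zero initial values. The other component
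gives $(\id-\Pi)a_{k+1}$. All $a_k$ are supported in the support of
$\chi(t-r,\theta)$. Take an asymptotic sum $b\sim\sum\tau^{-k}a_k$ with the same
support and a large integer $m$, and put
\[
U=\int_1^\infty e^{i\tau(r-t)}\tau^{-m}b(t,x,\tau)\,d\tau .
\]
By \eqref{eqwkb}, $PU$ is smooth. After a smooth correction we obtain a solution
$u\in C^{m-2}([0,T]\times\Ob)$ of $Pu=0$ that vanishes near $t=0$. It is singular
at each point $(t,\gamma(t))$, because $a_0\ne0$ there. Its boundary value $f$ and
traction $\sigma=\tS(u)\nu$ are smooth outside $W_-\cup W_+$ if the support of
$\chi$ is small.

\emph{Step 2: the corresponding wave in the second medium is regular.} Let $u'$
solve $P'u'=0$ with boundary value $f$ and zero initial values. For large $m$ it
is $C^2$ up to the boundary. Its traction is also $\sigma$, as we see by
approximating $f$ with smooth data. Extend $u'$ by zero to
$(-\infty,T)\times\R^3$. Green's formula gives
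\begin{equation}\label{eqlayer}
\langle P'u',\varphi\rangle
=\int_0^T\!\!\int_{\p\Omega}\big(\sigma\cdot\varphi-f\cdot\tS'(\varphi)\nu\big).
\end{equation}
So outside $W_\pm$, the set $\WF(P'u')$ is conormal to $\R\times\p\Omega$ and
contains no characteristic covector.

Consider a ray of the second medium through a point of $I\times\Ob$. In at least
one direction it leaves $\Ob$ without meeting $W_\pm$, and it does so at a time
less than $T$. Since $u'=0$ outside $\Ob$, (PS) shows that $\WF(u')$ contains no
characteristic covector over $I$. By \eqref{eqlayer},
$P'\p_t^ku'\in H^{-2}_{loc}(I\times\R^3)$ for all $k$. Microlocal elliptic
regularity now gives $\p_t^ku'\in L^2_{loc}(I\times\R^3)$. Thus
$t\mapsto u'(t)\in L^2(\Omega)$ is smooth on $I$.

\emph{Step 3: comparison.} Let
\[
\Phi(t,s)=(u(t),u(s))_{L^2(\Omega)}-(u'(t),u'(s))_{L^2(\Omega)} .
\]
Since $u$ and $u'$ share $f$ and $\sigma$, Green's formula gives
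$(\p_t^2-\p_s^2)\Phi=0$. Also $\Phi$ vanishes near $t=0$ and near $s=0$, so
$\Phi=0$ for $t+s\le T$. Hence a linear isometry, defined on the closed span of
$\{u'(t):t\le T/2\}$, maps each such $u'(t)$ to $u(t)$. It follows that
$t\mapsto u(t)\in L^2(\Omega)$ is smooth on $I$. As $L^ku=\p_t^{2k}u$, elliptic
regularity makes $u$ smooth in $I\times\Omega$. This contradicts Step 1.
\end{proof}

\end{document}
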